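\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Duality and Finiteness]{Duality and Finiteness for Commutative DG Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}^{-}_{\mathrm{f}}}
\renewcommand{\H}{\opn{H}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Loc}{\opn{Loc}}
\newcommand{\thick}{\opn{thick}}
\newcommand{\smt}{\opn{smt}}
\newcommand{\Kos}{\opn{K}}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}
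\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bsym}{\boldsymbol}
\newcommand{\ot}{\otimes}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\begin{abstract}
Let $A$ be a local, cohomologically pseudo-noetherian, commutative DG ring with
residue field $k$. Its cohomology $\H(A)$ may be unbounded and non-noetherian.
Suppose that $\Ext_A(k, C)$ is nonzero and finite dimensional for some DG
module $C$ whose cohomology is bounded above and finite in each degree. We
prove that $A$ then has a nonzero perfect DG module with bounded cohomology.
Among the consequences:
\begin{itemize}
\item In the complete case, a c-dualizing DG module exists if and only if $k$
is proxy-small. This answers a question of Yekutieli for these DG rings.
\item Gorenstein DG rings are automatically proxy-regular. In positive
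characteristic their cohomology rings are finitely generated.
\item A Gorenstein simplicial commutative ring of positive residue
characteristic has bounded homotopy.
\item A rational Gorenstein space is proxy-regular, and its Betti numbers grow
at most polynomially.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

By a {\em local DG ring} we mean a strongly commutative DG ring
$A = \bigoplus_{i \leq 0} A^i$ such that $\bar{A} := \H^0(A)$ is a noetherian
local ring and every $\H^i(A)$ is a finite $\bar{A}$-module. We write $\m$ for
the maximal ideal of $\bar{A}$ and $k$ for its residue field. No bound on
$\H(A)$ is assumed. Unbounded examples are common: the derived closed fiber of a
local homomorphism of infinite flat dimension is one.

When $\H(A)$ is bounded, duality over $A$ is well understood; see \cite{FIJ},
\cite{Ye} and \cite{Sh}. In the unbounded case Yekutieli \cite[Section 7]{Ye}
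compared $A \to \bar{A}$ to the reduction of an adically complete ring modulo an
ideal of definition. An adic ring has two kinds of dualizing complexes
\cite{AJL}: the torsion ones, called t-dualizing, and the coherent ones, called
c-dualizing. Yekutieli's dualizing DG modules have cohomology that is bounded
below, and they correspond to the first kind. He asked whether the second kind
has a DG analogue. He also left open what a Gorenstein DG ring with unbounded
cohomology should be.

There is a natural candidate for each notion. Let $\Df(A)$ be the category of DG
modules whose cohomology is bounded above and finite over $\bar{A}$ in each
degree; it contains $A$. For any DG module $M$ let
\[ \mu_A(M) := \sum\nolimits_{i \in \Z} \dim_k \Ext^i_A(k, M) \]
be the sum of its Bass numbers.

\begin{dfn} \label{dfn:main}
Let $A$ be a local DG ring.
\begin{enumerate}
\item A DG module $C \in \Df(A)$ is {\em c-dualizing} if $\RHom_A(\bar{A}, C)$
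is a dualizing complex over $\bar{A}$.
\item $A$ is {\em Gorenstein} if $\mu_A(A) = 1$.
\item $A$ is {\em virtually bounded} if some nonzero perfect DG $A$-module has
bounded cohomology.
\end{enumerate}
\end{dfn}

Condition (2) goes back to Avramov--Foxby \cite{AF} and
F\'elix--Halperin--Thomas \cite{FHT1}. To get a duality theory from it one
normally adds a finiteness hypothesis. Dwyer, Greenlees and Iyengar \cite{DGI}
introduced the hypothesis that $k$ is {\em proxy-small}, or that $A$ is
{\em proxy-regular}: there is a perfect DG module $K$ that is finitely built
from $k$, and that generates a localizing subcategory containing $k$. In
\cite{BCHV} this is part of the definition of the Gorenstein property; see also
\cite{PW}. It is usually obtained by assuming that $\H(A)$ is noetherian, as in
\cite{GHS} and \cite[Section 22]{Gr}.

Our main result is that this finiteness is a consequence of duality. It combines
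Theorems \ref{thm:bass}, \ref{thm:fg}, \ref{thm:growth} and \ref{thm:cdual}.

\begin{thm} \label{thm:intro}
The following conditions on a local DG ring $A$ are equivalent\textup{:}
\begin{enumerate}
\rmitem{i} There is $C \in \Df(A)$ with $0 < \mu_A(C) < \infty$.
\rmitem{ii} $A$ is virtually bounded.
\rmitem{iii} $k$ is proxy-small over $A$.
\end{enumerate}
If $\bar{A}$ is complete, they are also equivalent to\textup{:}
\begin{enumerate}
\rmitem{iv} $A$ has a c-dualizing DG module.
\end{enumerate}
If the ring $\bar{A}$ has positive characteristic, they are also equivalent
to\textup{:}
\begin{enumerate}
\rmitem{v} $\H(A)$ is a finitely generated $\bar{A}$-algebra.
\end{enumerate}
If $\bar{A}$ is artinian, of any characteristic, they imply that the length of
$\H^{-n}(A)$ is bounded by a polynomial in $n$.
\end{thm}

The implication (i) $\Rightarrow$ (ii) resembles Bass's conjecture: the mere
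existence of a finite module with finitely many Bass numbers constrains the
ring. Nothing similar holds on the torsion side, since every tractable DG ring
has a dualizing DG module \cite[Section 7]{Ye}, however large its cohomology is.

\begin{cor} \label{cor:intro}
Let $A$ be a Gorenstein local DG ring. Then $A$ is proxy-regular. If $\bar{A}$
has positive characteristic, then the ring $\H(A)$ is noetherian.
\end{cor}

The second assertion fails in characteristic $0$; see Example
\ref{exa:nonnoeth}. In Section \ref{sec:app} we obtain two applications. The
first, Corollary \ref{cor:fiber}, concerns ordinary rings.

\begin{thm}
Let $R \to S$ be a local homomorphism of noetherian local rings of positive
residue characteristic. If its derived closed fiber is Gorenstein, then $S$ has
finite flat dimension over $R$.
\end{thm}

The second is repeated as Theorem \ref{thm:spaces}. Gorenstein spaces with
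bounded cohomology are Poincar\'e duality spaces \cite{FHT1, FH}; here no such
bound is assumed.

\begin{thm}
Let $X$ be a simply connected space of finite rational type that is Gorenstein
over $\Q$. Then its rational cochain algebra is proxy-regular, and its Betti
numbers grow at most polynomially.
\end{thm}

The proof of (i) $\Rightarrow$ (ii) has two parts. Matlis duality turns $C$ into
a morphism $X \to P$, from a DG module of finite length to a perfect one, that
is surjective on $\opn{Tor}^A(k, -)$. A nilpotence theorem, proved in Section
\ref{sec:nilp}, then produces the required perfect DG module. That theorem is
modeled on those of Hopkins--Neeman \cite{Ne} and Mathew \cite{Ma}, which assume
noetherian cohomology. Its proof uses two known ideas: Halperin's filtration by
odd variables \cite{Ha}, and J.~H.~Smith's use of idempotents of symmetric
groups to cut down supports \cite{HS}.

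All results here are local. We do not prove versions for non-local DG rings, or
for mod $p$ cochains on spaces, and we do not treat the conjectures of \cite{Ye}
on rigid DG modules.

\section{Local DG Rings and Matlis Duality} \label{sec:prelim}

\begin{conv}
DG rings are strongly commutative. Until Section \ref{sec:app}, $A$ is a local
DG ring. Tensor products of objects of derived categories are derived, and an
unadorned $\ot$ is taken over $A$. The underlying graded ring of a DG ring $B$
is $B^{\natural}$, and $\smt^{\leq i}$ denotes smart truncation.
\end{conv}

All our assertions are invariant under quasi-isomorphisms of DG rings. By
\cite[Proposition 1.7]{YZ} there is a semi-free resolution $\Z[X] \to A$, where
$X$ is a set of variables of nonpositive degrees. Let $\p$ be the kernel of
$\Z[X^0] \to k$. Localizing at $\p$ does not change the cohomology. So we assume
from now on that $A = \Z[X]_{\p}$; in particular $A^0$ is local.

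Every finite subset of $X$ lies in a finite subset $X'$ such that $\Z[X']$ is
closed under $\d$. Hence $A$ is the directed union of DG subrings $B$ with
\begin{equation} \label{eqn:B}
B^{\natural} = Q[x_1, \ldots, x_r] \ot_{\Z} \Lambda(y_1, \ldots, y_s) .
\end{equation}
Here $Q = B^0$ is a regular local ring whose residue field $k_0$ is a subfield
of $k$, the $x_i$ have negative even degrees, and the $y_j$ have odd degrees. We
call these the {\em small subrings} of $A$.

A semi-free DG module $P$ is {\em minimal} if $k \ot P$ has zero differential.
Every $M \in \Df(A)$ has a minimal semi-free resolution that is bounded above
and has finitely many basis elements in each degree. It is built by descending
induction, each time killing a minimal set of generators of the top cohomology
of the cone. It follows that such an $M$ is zero iff $k \ot M = 0$, and is
perfect iff $\H(k \ot M)$ is finite dimensional. In particular, a tensor product
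of nonzero perfect DG modules is nonzero.

We write $\thick(M)$ and $\Loc(M)$ for the thick and the localizing
subcategories generated by $M$. The objects of $\thick(k)$ are the DG modules
whose total cohomology has finite length; we say that they have {\em finite
length}. Objects of $\Loc(k)$ have $\m$-torsion cohomology. Conversely, a DG
module with bounded below $\m$-torsion cohomology is in $\Loc(k)$, being the
homotopy colimit of its truncations. Since $k \ot M$ is a direct sum of shifts
of $k$, the category $\Loc(k)$ is closed under tensoring with arbitrary DG
modules.

Let $\bsym{c}$ be a finite sequence of cocycles of even degrees in the kernel of
$A \to k$. The Koszul DG ring $A' := \Kos(A; \bsym{c})$ is a local DG ring that
is perfect over $A$. Base change and restriction show that $A$ is virtually
bounded iff $A'$ is. The DG $A'$-modules $A' \ot M$ and $\RHom_A(A', M)$ agree
up to a shift, so by adjunction
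\begin{equation} \label{eqn:kos}
\mu_{A'}(A' \ot M) = \mu_A(M) .
\end{equation}
For a single cocycle $c$ there is an $\H(A)$-linear injection
\begin{equation} \label{eqn:inj}
\H(M) / c \cdot \H(M) \hookrightarrow \H(\Kos(A; c) \ot M) .
\end{equation}
If $\bsym{c}$ lifts a generating sequence of $\m$, then $\H^0(A') = k$.
Tensoring with this $A'$ shows that a virtually bounded DG ring has a nonzero
perfect DG module of finite length.

Let $E$ be an injective hull of $k$ over $A^0$, and put
$M^{\vee} := \Hom_{A^0}(M, E)$. This functor is exact and faithful, and
$\H^i(M^{\vee})$ is the Matlis dual of the $\bar{A}$-module $\H^{-i}(M)$. For
all $M, N \in \D(A)$ we have
\begin{equation} \label{eqn:adj}
\RHom_A(N, M^{\vee}) \cong (N \ot M)^{\vee} .
\end{equation}
We call $M$ {\em reflexive} if $M \to M^{\vee \vee}$ is a quasi-isomorphism.
Reflexive DG modules form a triangulated subcategory. It contains $M$ if every
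$\H^i(M)$ has finite length. When $\bar{A}$ is complete, it suffices that every
$\H^i(M)$ be finite or artinian. By (\ref{eqn:adj}),
\begin{equation} \label{eqn:refl}
M \text{ reflexive and } \RHom_A(k, M) = 0
\quad \Longrightarrow \quad k \ot M^{\vee} = 0 .
\end{equation}
Also $\RHom_A(k, A^{\vee}) \cong k$, and the dual $\iota : k \to A^{\vee}$ of
$A \to k$ is a generator.

\begin{lem} \label{lem:extend}
Let $M \in \D(A)$ satisfy $\Ext^i_A(k, M) = 0$ for all $i > d$. Then every
morphism $k[-d] \to M$ extends along $\iota$ to a morphism
$A^{\vee}[-d] \to M$.
\end{lem}

\begin{proof}
We may take $d = 0$. If $N$ is an $\bar{A}$-module of finite length, then
$\Ext^i_A(N, M) = 0$ for $i \geq 1$. An artinian module $N$ is the union of its
socle series, whose terms have finite length. So the Milnor sequence gives
$\Ext^i_A(N, M) = 0$ for $i \geq 2$.

The first vanishing lets us extend the morphism along the socle series of
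$\H^0(A^{\vee})$, and hence to $\H^0(A^{\vee}) \cong \smt^{\leq 0} A^{\vee}$.
For $i \geq 1$, the obstruction to extending from $\smt^{\leq i-1} A^{\vee}$ to
$\smt^{\leq i} A^{\vee}$ lies in $\Ext^{i+1}_A(\H^i(A^{\vee}), M) = 0$. Finally,
$A^{\vee}$ is the homotopy colimit of these truncations.
\end{proof}

\section{Tensor Nilpotence} \label{sec:nilp}

A small subring need not have noetherian cohomology. The next lemma gets around
this. In it the grading is not required to be nonpositive.

\begin{lem} \label{lem:odd}
Let $B$ be a DG ring with
$B^{\natural} = S \ot_{\Z} \Lambda(y_1, \ldots, y_s)$, where $S$ is
concentrated in even degrees and the $y_j$ are odd. Let $f_j \in S$ be the image
of $\d(y_j)$ modulo $(y_1, \ldots, y_s)$, and let $O := S / (f_1, \ldots, f_s)$,
with zero differential. Then $B \to O$ is a DG ring homomorphism. Moreover, $B$
has a finite filtration by DG ideals in which every quotient is either acyclic
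or an $O$-module with zero differential.
\end{lem}

\begin{proof}
The elements of $\d(S)$ are odd, so they lie in $(y_1, \ldots, y_s)$. This gives
the first assertion.

Write $B = \bigoplus_{j = 0}^s B_j$, according to the degree in the variables
$y_1, \ldots, y_s$. By parity, $\d = \d_{-1} + \d_1 + \d_3 + \cdots$, where
$\d_i(B_j) \subseteq B_{j+i}$. The component $\d_{-1}$ is the $S$-linear Koszul
differential of $(f_1, \ldots, f_s)$. Let $W_j \subseteq Z_j \subseteq B_j$ be
its boundaries and cycles, and put
\[ F_j := Z_j \oplus B_{> j}, \qquad G_j := W_j \oplus B_{> j} . \]
These are ideals, $\d(F_j) \subseteq G_j$, and
\[ B = F_0 \supseteq G_0 \supseteq F_1 \supseteq G_1 \supseteq \cdots
\supseteq F_{s+1} = 0 . \]
The quotient $F_j / G_j = Z_j / W_j$ has zero differential. It is killed by all
the $y_i$ and $f_i$, so it is an $O$-module.

Next consider $G_j / F_{j+1} = W_j \oplus (B_{j+1} / Z_{j+1})$. Suppose $w + b$
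represents a cocycle, with $w \in W_j$ and $b \in B_{j+1}$. The component of
$\d(w + b)$ in $B_j$ is $\d_{-1}(b)$, so $b \in Z_{j+1} \subseteq F_{j+1}$.
Write $w = \d_{-1}(b')$ with $b' \in B_{j+1}$. Then
$\d(b') - w \in B_{> j+1} \subseteq F_{j+1}$. Thus $G_j / F_{j+1}$ is acyclic.
\end{proof}

We say that a morphism $g$ is {\em nilpotent on} an object $M$ if
$M \ot g^{\ot n} = 0$ for some $n \geq 1$. These objects form a thick
subcategory, closed under tensoring with any object. Indeed, if
$M' \to M \to M''$ is a distinguished triangle, and the exponents $n'$ and $n''$
work for $M'$ and $M''$, then $n' + n''$ works for $M$.

\begin{thm} \label{thm:nilp}
Let $g : P \to Y$ be a morphism of perfect DG $A$-modules such that
$k \ot g = 0$.
\begin{enumerate}
\item If $k$ has characteristic $0$, then $g$ is nilpotent on some nonzero
perfect DG module.
\item If $\bar{A}$ has positive characteristic, then $g$ is nilpotent on
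$\Kos(A; \bsym{c})$, for some finite sequence $\bsym{c}$ of even cocycles in the
kernel of $A \to k$.
\end{enumerate}
\end{thm}

\begin{proof}
Step 1. We may assume that $P$ and $Y$ are minimal finite semi-free, and that
$g$ is a homomorphism of DG modules. Then the matrix entries of $g$ and of both
differentials map to $0$ in $k$. Choose a small subring $B$ containing these
entries. In case (2), take an integer $n \geq 2$ that vanishes in $\bar{A}$, and
let $B$ also contain an element $e$ with $\d(e) = n$.

So $g$ is induced from a homomorphism $g_0 : P_0 \to Y_0$ of minimal finite
semi-free DG $B$-modules. Let $O$ be the noetherian graded ring that Lemma
\ref{lem:odd} attaches to (\ref{eqn:B}). Let $I \subseteq O$ be the ideal
generated by the images of the entries of $g_0$. In Steps 2 and 3 we find a DG
$B$-module $K_0$, which is a direct summand of a finite semi-free one, with this
property:
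\begin{enumerate}
\item[($*$)] $\H(k_0 \ot_B K_0) \neq 0$, and every homogeneous element of $I$
has a power that acts null-homotopically on $\bar{K} := O \ot_B K_0$.
\end{enumerate}

\medskip \noindent
Step 2. In case (2), put
\[ z_i := x_i^n - e \cdot x_i^{n-1} \cdot \d(x_i) . \]
This is a cocycle, since $\d(e) = n$ and $\d(x_i)^2 = 0$. Its image in $O$ is
$x_i^n$. Let $\bsym{c}$ consist of $z_1, \ldots, z_r$ and generators of the
maximal ideal of $Q$, and let $K_0 := \Kos(B; \bsym{c})$. The radical of
$\bsym{c} \cdot O$ is the kernel of $O \to k_0$, and this contains $I$. So ($*$)
holds.

\medskip \noindent
Step 3. In case (1) we have $\Q \subseteq Q$. Let $N := \opn{cone}(g_0)$, and
say that $N$ has $p$ even and $q$ odd basis elements. Let $\lambda$ be the
partition with $p$ rows of length $q$, and let $K_0 := \opn{S}_{\lambda}(N)$ be
the value on $N$ of the Schur functor. This is the image of a Young idempotent
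acting, with the Koszul signs, on the $pq$-th tensor power of $N$ over $B$. (If
$pq = 0$, then $K_0 = B$ and $I = 0$.)

We use the hook theorem (\cite{BR}, \cite[Corollaire 1.9]{De}): for a super
vector space $V$ of dimension $(a | b)$ in characteristic $0$, one has
$\opn{S}_{\lambda}(V) = 0$ iff $\lambda_{a+1} \geq b + 1$. The complex
$k_0 \ot_B N$ has zero differential and dimension $(p | q)$. Therefore
$\H(k_0 \ot_B K_0) \neq 0$.

Now let $\q \subseteq O$ be any prime not containing $I$, with residue field
$\kappa$. We remember only the parity of the degrees. The entries of $g_0$ occur
in the differential of $N$, so the differential of $\kappa \ot_B N$ has rank
$t \geq 1$. Its cohomology has dimension $(p - t | q - t)$. Over $\kappa$ the
functor $\opn{S}_{\lambda}$ commutes with cohomology, so $\kappa \ot_O \bar{K}$
is acyclic.

Lift a contracting homotopy of this complex to an odd endomorphism $h$ of the
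finite free $O_{\q}$-module $\bar{K}_{\q}$. Then $\d h + h \d$ is a
null-homotopic automorphism, so $\bar{K}_{\q}$ is contractible. Thus the class
of the identity in $\H(\opn{End}_O(\bar{K}))$ vanishes at every prime not
containing $I$. This proves ($*$).

\medskip \noindent
Step 4. Let $\bar{g} := O \ot_B g_0$. We show that $\bar{g}$ is nilpotent on
$\bar{K}$ in $\D(O)$. If $M$ is a graded $O$-module killed by $I$, then
$M \ot_O \bar{g}$ is the zero homomorphism. Hence $\bar{g}$ is nilpotent on
every graded $O$-module killed by a power of $I$.

By ($*$) there is a finite sequence $\bsym{a}$, consisting of powers of
homogeneous generators of $I$, whose members act null-homotopically on
$\bar{K}$. Lemma \ref{lem:odd}, applied to the DG ring $\Kos(O; \bsym{a})$,
shows that $\bar{g}$ is nilpotent on $\Kos(O; \bsym{a})$. So it is nilpotent on
$\Kos(O; \bsym{a}) \ot_O \bar{K}$, which has $\bar{K}$ as a direct summand.

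\medskip \noindent
Step 5. The objects $M \in \D(B)$ such that $g_0$ is nilpotent on
$M \ot_B K_0$ form a thick subcategory. By Step 4 it contains all $O$-modules.
By Lemma \ref{lem:odd} it contains $B$. So $g_0$ is nilpotent on $K_0$, and $g$
is nilpotent on $A \ot_B K_0$. The latter is nonzero by ($*$).
\end{proof}

\section{Virtually Bounded DG Rings} \label{sec:vb}

\begin{thm} \label{thm:bass}
The following conditions on a local DG ring $A$ are equivalent\textup{:}
\begin{enumerate}
\rmitem{i} There is $C \in \Df(A)$ with $0 < \mu_A(C) < \infty$.
\rmitem{ii} $A$ is virtually bounded.
\rmitem{iii} $k$ is proxy-small over $A$.
\end{enumerate}
\end{thm}

\begin{proof}
(iii) $\Rightarrow$ (ii): This is immediate.

\medskip \noindent
(ii) $\Rightarrow$ (i) and (iii): Let $K$ be a nonzero perfect DG module of
finite length. By (\ref{eqn:adj}) we have
$\mu_A(K^{\vee}) = \dim_k \H(k \ot K)$, which gives (i). Also $k \ot K$ lies in
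$\Loc(K)$, and it is a nonzero direct sum of shifts of $k$. This gives (iii).

\medskip \noindent
(i) $\Rightarrow$ (ii): By (\ref{eqn:kos}) we may replace $A$ with the Koszul DG
ring on generators of $\m$. So assume $\bar{A} = k$. Then $A$, $A^{\vee}$ and
$C$ are reflexive.

\medskip \noindent
Step 1. Choose a nonzero element of $\Ext^d_A(k, C)$, with $d$ maximal. By Lemma
\ref{lem:extend} it extends to a morphism $A^{\vee}[-d] \to C$. This morphism is
injective on $\Ext_A(k, -)$, so its cone $C_1$ has
$\mu_A(C_1) = \mu_A(C) - 1$. The lemma has no boundedness hypothesis, and we can
repeat the construction with $C_1$. After finitely many steps we get a
distinguished triangle
\begin{equation} \label{eqn:JCT}
J \to C \to T \to J[1]
\end{equation}
in which $\RHom_A(k, T) = 0$, and $J \neq 0$ is a finite iterated extension of
shifts of $A^{\vee}$. All three terms are reflexive. The DG module
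$P := J^{\vee}$ is perfect and nonzero. By (\ref{eqn:refl}) we have
$k \ot T^{\vee} = 0$. Hence the morphism $C^{\vee} \to P$ becomes an isomorphism
after tensoring with $k$.

\medskip \noindent
Step 2. The DG module $C^{\vee}$ is the homotopy colimit of its truncations
$\smt^{\leq j} C^{\vee}$. These have finite length, because $C \in \Df(A)$.
Since $\H(k \ot P)$ is finite dimensional, there is one such truncation $X$ for
which $\H(k \ot X) \to \H(k \ot P)$ is surjective. Form a distinguished triangle
\[ X \to P \xrightarrow{g'} Y' \to X[1] . \]
Then $Y' \in \Df(A)$ and $k \ot g' = 0$.

Represent $g'$ by a homomorphism between minimal semi-free resolutions. Its
matrix entries map to $0$ in $k$. Its image is contained in the finite semi-free
DG submodule $Y \subseteq Y'$ spanned by the basis elements of degree
$\geq -j$, for $j$ large. So $g'$ factors through a morphism $g : P \to Y$ with
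$k \ot g = 0$. Because $\bar{A}$ is a field, one of the two cases of Theorem
\ref{thm:nilp} applies. We obtain a nonzero perfect DG module $K$ and an integer
$n$ such that $K \ot g'^{\ot n} = 0$.

\medskip \noindent
Step 3. Put $K' := K \ot P^{\ot n}$. By the octahedral axiom, the fiber $F$ of
$g'^{\ot n}$ is an iterated extension of the objects
$P^{\ot i} \ot X \ot Y'^{\ot (n-1-i)}$. So $F \in \Loc(k)$. Since
$K \ot g'^{\ot n} = 0$, the object $K'$ is a direct summand of $K \ot F$. Thus
$K' \in \Loc(k)$, and therefore $\RHom_A(K', T) = 0$. Now (\ref{eqn:adj}) and
(\ref{eqn:JCT}) give
\[ (K' \ot P)^{\vee} \cong \RHom_A(K', J) \cong \RHom_A(K', C) . \]
The cohomology of the last object is bounded above, because $K'$ is perfect and
$C \in \Df(A)$. So the cohomology of the nonzero perfect DG module $K' \ot P$ is
bounded below. Hence it is bounded.
\end{proof}

\section{Finite Generation and Growth} \label{sec:growth}

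\begin{thm} \label{thm:fg}
If $\H(A)$ is a finitely generated $\bar{A}$-algebra, then $A$ is virtually
bounded. The converse holds when $\bar{A}$ has positive characteristic.
\end{thm}

\begin{proof}
Suppose $\H(A)$ is finitely generated. Odd elements square to zero, so $\H(A)$
is finite over $\bar{A}[\bsym{c}]$ for a finite sequence $\bsym{c}$ of cocycles
of negative even degrees. Then $\H(\Kos(A; \bsym{c}))$ is a finite
$\bar{A}[\bsym{c}]$-module on which each $c_i$ acts nilpotently. So it is
bounded.

For the converse, let $K$ be a nonzero perfect DG module of finite length, and
let $K^* := \RHom_A(K, A)$. The identity of $K$ gives a distinguished triangle
\[ P \xrightarrow{g} A \to K^* \ot K \to P[1] . \]
We have $k \ot g = 0$, since the identity of $k \ot K$ is nonzero. By Theorem
\ref{thm:nilp}(2), $A' \ot g^{\ot n} = 0$ for some $n$ and some Koszul DG ring
$A' = \Kos(A; c_1, \ldots, c_m)$. Thus $A'$ is a direct summand of
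$A' \ot \opn{cone}(g^{\ot n})$. This object is an iterated extension of tensor
products of $K$ with perfect DG modules. Hence $A'$ has finite length.

Let $R := \bar{A}[t_1, \ldots, t_m]$ be the graded polynomial ring that maps to
$\H(A)$ by $t_i \mapsto c_i$. Let $H_j := \H(\Kos(A; c_1, \ldots, c_j))$. We
know that $H_m$ is a finite $R$-module. If $H_j$ is finite, then so is
$H_{j-1} / c_j \cdot H_{j-1}$, by (\ref{eqn:inj}). Lifts of its homogeneous
generators generate $H_{j-1}$. This follows by descending induction on the
degree when $c_j$ has negative degree, and by Nakayama's Lemma in each degree
when $c_j$ has degree $0$. We conclude that $H_0 = \H(A)$ is finite over $R$.
\end{proof}

Corollary \ref{cor:intro} follows from Theorems \ref{thm:bass} and
\ref{thm:fg}, with $C := A$.

\begin{thm} \label{thm:growth}
Suppose $A$ is virtually bounded and $\bar{A}$ is artinian. Then the length of
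$\H^{-n}(A)$ is bounded by a polynomial in $n$.
\end{thm}

\begin{proof}
Call $M \in \Df(A)$ {\em moderate} if the lengths of the modules $\H^{-n}(M)$
have a polynomial bound. These objects form a thick subcategory.

Let $K$ be a nonzero perfect DG module of finite length. Write
$K \cong A \ot_B K_0$, with $B$ a small subring and $K_0$ a minimal finite
semi-free DG $B$-module. There is a first quadrant spectral sequence from
$\opn{Tor}^{B^{\natural}}(k_0, k_0)$ to $\H(k_0 \ot_B k_0)$. By (\ref{eqn:B}),
the former is the tensor product of an exterior algebra and a divided power
algebra, on finitely many generators of negative total degrees. So the DG
$A$-module $k \ot_B k_0$ is moderate. Since $K \in \thick(k)$, the same is true
of $K \ot_B k_0$. The latter is a nonzero direct sum of shifts of
$A \ot_B k_0$, so $A \ot_B k_0$ is moderate.

Let $\bsym{q}$ be a regular system of parameters of $Q$, and let
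$B' := B / \bsym{q} \cdot B$. The dimensions of the $k_0$-modules $\H^{-j}(B')$
have a polynomial bound. Filtering $B'$ by its smart truncations gives
\[ \opn{length} \H^{-n}(A \ot_B B') \leq
\sum_{j = 0}^n \dim_{k_0} \H^{-j}(B') \cdot
\opn{length} \H^{j-n}(A \ot_B k_0) . \]
Hence $A \ot_B B' \cong \Kos(A; \bsym{q})$ is moderate. Finally, say
$\m^t = 0$. By (\ref{eqn:inj}), tensoring with $\Kos(A; q_i)$ decreases the
length of each cohomology module by a factor of at most $t$. So $A$ is moderate.
\end{proof}

\begin{exa} \label{exa:nonnoeth}
Let $k$ have characteristic $0$, and let $A := k[y_1, y_2, y_3, x]$, where the
$y_i$ are cocycles of degree $-1$, the degree of $x$ is $-4$, and
$\d(x) = y_1 y_2 y_3$. The ideal $\H^{<0}(A)$ has the basis $x^n y_i$,
$x^n y_i y_j$, for $n \geq 0$ and $i < j$. It is nilpotent and infinite
dimensional, so $\H(A)$ is not noetherian.

Adjoin an odd variable $w$ with $\d(w) = y_1 y_2$. Then $x - w y_3$ is a
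cocycle; adjoin an odd variable that kills it. The result is quasi-isomorphic to
the DG ring $\Lambda_k(y_1, y_2, y_3, w)$, which is finite dimensional and
isomorphic to a shift of its dual. So $A$ is virtually bounded, and it is
Gorenstein by (\ref{eqn:kos}).
\end{exa}

\section{C-Dualizing DG Modules} \label{sec:cdual}

The object $L$ in the next lemma is the $k$-cellular approximation of $A$, in
the sense of \cite{DGI}.

\begin{lem} \label{lem:L}
Suppose $A$ is virtually bounded. There is a distinguished triangle
$L \to A \to T \to L[1]$ such that\textup{:}
\begin{enumerate}
\item $L \in \Loc(k)$, $\RHom_A(k, T) = 0$ and $k \ot T = 0$.
\item $\H(L)$ is bounded below, and every $\H^i(L)$ is artinian.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be a nonzero perfect DG module of finite length. Then
\[ \RHom_A(k, A) \ot_k (k \ot K) \cong \RHom_A(k, K) . \]
Since $K \in \thick(k)$, the cohomology on the right is bounded below and finite
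dimensional in each degree. So each $\Ext^i_A(k, A)$ is finite dimensional, and
there is an integer $d$ such that $\Ext^{i}_A(k, A) = 0$ for $i < d$.

We construct DG modules $A = M_0 \subseteq M_1 \subseteq \cdots$ with
$\Ext^{<d}_A(k, M_n) = 0$. A homogeneous basis of $\Ext_A(k, M_n)$ gives a
morphism $W_n \to M_n$, where $W_n$ is a direct sum of objects $k[-i]$ with
$i \geq d$. It is surjective on $\Ext_A(k, -)$ and bijective on
$\Ext^d_A(k, -)$. Represent it on a semi-free resolution of $W_n$, and let
$M_{n+1}$ be its cone. Then $\Ext^{<d}_A(k, M_{n+1}) = 0$, and
$M_n \to M_{n+1}$ is zero on $\Ext_A(k, -)$.

Let $T := \bigcup_n M_n$ and $L := (T / A)[-1]$. The DG module $L$ is filtered
by the $W_n$, so $L \in \Loc(k)$ and $\H^{<d}(L) = 0$. Because
$K \in \thick(k)$, any sufficiently long composition of the inclusions is zero
on $\Ext_A(K, -)$. As $K$ is compact, $K^* \ot T \cong \RHom_A(K, T) = 0$. This
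gives $\RHom_A(k, T) = 0$, since $k \in \Loc(K)$. It also gives $k \ot T = 0$,
since $k \ot K^* \neq 0$.

It remains to prove that the $\H^i(L)$ are artinian. The modules
$\Ext^i_A(k, L) \cong \Ext^i_A(k, A)$ are finite dimensional. So are the modules
$\Ext^i_A(k, N)$ for an artinian $\bar{A}$-module $N$, since they are artinian
and killed by $\m$. Assume that $\H^j(L)$ is artinian for $j < i$. The
truncation triangle then shows that
$\Hom_{\bar{A}}(k, \H^i(L)) \cong \Ext^i_A(k, \smt^{\geq i} L)$ is finite
dimensional. An $\m$-torsion module with finite dimensional socle is artinian.
\end{proof}

We define the {\em torsion functor} by $\Gamma(M) := L \ot M$. Since
$k \ot T = 0$, we have $\Gamma(M) \cong M$ for every $M \in \Loc(k)$.

\begin{thm} \label{thm:cdual}
Let $A$ be a local DG ring such that $\bar{A}$ is complete. Then $A$ has a
c-dualizing DG module iff it is virtually bounded. In that case
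$C := L^{\vee}$ has these properties\textup{:}
\begin{enumerate}
\item $\RHom_A(M, C) \cong \Gamma(M)^{\vee}$ for every $M \in \D(A)$.
\item $C$ is c-dualizing.
\item Every $C' \in \Df(A)$ with $\mu_A(C') = 1$ is isomorphic to a shift of
$C$. This includes every c-dualizing DG module.
\item The canonical morphism $A \to \RHom_A(C, C)$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
If $C'$ is c-dualizing, then
$\RHom_A(k, C') \cong \RHom_{\bar{A}}(k, \RHom_A(\bar{A}, C'))$ is a shift of
$k$. So $\mu_A(C') = 1$, and $A$ is virtually bounded by Theorem
\ref{thm:bass}. From here on we assume that $A$ is virtually bounded. By Lemma
\ref{lem:L}(2) and completeness, $C \in \Df(A)$.

\medskip \noindent
(1) This is (\ref{eqn:adj}).

\medskip \noindent
(2) Consider the triangle $\bar{A} \ot L \to \bar{A} \to \bar{A} \ot T$ in
$\D(\bar{A})$. Its first term has $\m$-torsion cohomology. Its last term is
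killed by $k \ot_{\bar{A}} -$, and hence by $\mathrm{R}\Gamma_{\m}$. So
$\bar{A} \ot L \cong \mathrm{R}\Gamma_{\m}(\bar{A})$. Therefore
$\RHom_A(\bar{A}, C)$ is the Matlis dual of $\mathrm{R}\Gamma_{\m}(\bar{A})$.
By local duality this is a dualizing complex over the complete ring $\bar{A}$.

\medskip \noindent
(3) After shifting $C'$, Lemma \ref{lem:extend} gives a morphism
$A^{\vee} \to C'$ whose cone $T'$ satisfies $\RHom_A(k, T') = 0$. These DG
modules are reflexive, so $k \ot T'^{\vee} = 0$ by (\ref{eqn:refl}). Since
$L \in \Loc(k)$, we get $\Gamma(T'^{\vee}) = 0$. Thus
$\Gamma(C'^{\vee}) \cong \Gamma(A) = L$. But $C'^{\vee} \in \Loc(k)$, so
$C'^{\vee} \cong L$ and $C' \cong C$.

\medskip \noindent
(4) Both $L$ and $A$ are reflexive, $\RHom_A(L, T) = 0$, and
$A^{\vee} \in \Loc(k)$. Hence
\[ \RHom_A(C, C) \cong \RHom_A(L, L) \cong \RHom_A(L, A)
\cong (L \ot A^{\vee})^{\vee} \cong A . \]
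In particular the $\bar{A}$-algebra $\opn{End}_{\D(A)}(C)$ is a free module of
rank $1$. By Nakayama's Lemma its unit element is a basis. So the canonical
morphism corresponds to multiplication by a unit of $\bar{A}$.
\end{proof}

The next corollary justifies Definition \ref{dfn:main}(2) as the notion of
Gorenstein DG ring in the unbounded case.

\begin{cor} \label{cor:gor}
Let $A$ be a local DG ring with $0 < \mu_A(A) < \infty$. Then $A$ is Gorenstein,
say with $\RHom_A(k, A) \cong k[-d]$, and
$\Gamma(M) \cong A^{\vee} \ot M[-d]$ for every $M \in \D(A)$. If $\bar{A}$ is
complete, then the DG module $A$ is c-dualizing.
\end{cor}

\begin{proof}
By Theorem \ref{thm:bass}, $A$ is virtually bounded. To prove that
$\mu_A(A) = 1$ we may assume $\bar{A} = k$, by (\ref{eqn:kos}). With $C$ as in
Theorem \ref{thm:cdual},
\[ (k \ot C)^{\vee} \cong \RHom_A(k, L) \cong \RHom_A(k, A) . \]
So $C$ is perfect. Tensoring the isomorphism $C^* \ot C \cong A$ with $k$ gives
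$\mu_A(A)^2 = 1$.

For general $A$, Lemma \ref{lem:extend} now gives a morphism
$A^{\vee}[-d] \to A$ that is bijective on $\Ext_A(k, -)$. Its source is in
$\Loc(k)$, so it is isomorphic to $L \to A$. The last assertion is Theorem
\ref{thm:cdual}(2-3).
\end{proof}

For instance, suppose $A$ is regular in the sense of \cite[Section 7]{Ye}. Then
$k$ is perfect, so $\RHom_A(k, A) \ot k \cong \RHom_A(k, k)$ has nonzero finite
dimensional cohomology. By the corollary, $A$ is Gorenstein.

\section{Simplicial Rings and Spaces} \label{sec:app}

The normalized chain complex of a simplicial commutative ring $\mathcal{A}$,
with the shuffle product, is a strongly commutative DG ring $A$, and
$\H^{-i}(A) = \pi_i(\mathcal{A})$. Its cocycles of negative even degrees have
divided powers \cite{Ca}. Thus $x^p \in p \cdot \H(A)$ for every prime $p$ and
every homogeneous $x \in \H^{<0}(A)$. We apply Definition \ref{dfn:main} to
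$\mathcal{A}$ through $A$.

\begin{thm} \label{thm:simp}
Let $\mathcal{A}$ be a simplicial commutative ring. Assume that
$\pi_0(\mathcal{A})$ is noetherian and local, of positive residue
characteristic, and that every $\pi_i(\mathcal{A})$ is a finite module over it.
If condition \textup{(i)} of Theorem \textup{\ref{thm:bass}} holds, for instance
if $\mathcal{A}$ is Gorenstein, then $\pi_i(\mathcal{A}) = 0$ for $i \gg 0$.
\end{thm}

\begin{proof}
Let $\mathcal{A}'$ be the derived quotient of $\mathcal{A}$ by a sequence
$\bsym{a}$ that generates $\m$, and let $A'$ be its DG ring. As a DG $A$-module,
$A' \cong \Kos(A; \bsym{a})$. By Theorem \ref{thm:bass} the DG ring $A$ is
virtually bounded, and hence so is $A'$. By Theorem \ref{thm:fg}, $\H(A')$ is a
finitely generated $k$-algebra. Its elements of negative degree are nilpotent,
because of the divided powers. So $\H(A')$ is bounded. Now (\ref{eqn:inj}) and
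Nakayama's Lemma show that $\H(A)$ is bounded.
\end{proof}

\begin{cor} \label{cor:fiber}
Let $R \to S$ be a local homomorphism of noetherian local rings, and let $l$ be
the residue field of $R$. If $l$ has positive characteristic and the derived
fiber $l \ot^{\mathrm{L}}_R S$ is Gorenstein, then $S$ has finite flat dimension
over $R$.
\end{cor}

\begin{proof}
The theorem gives $\opn{Tor}^R_i(l, S) = 0$ for $i \gg 0$. For a local
homomorphism this is equivalent to finite flat dimension.
\end{proof}

The hypothesis on the characteristic is needed. If $l$ has characteristic $0$,
the derived fiber of $l[t] / (t^2) \to l$ is the free commutative DG $l$-ring on
two cocycles, of degrees $-1$ and $-2$. It is Gorenstein and unbounded.

Finally, let $X$ be a simply connected space with finite rational Betti numbers,
and let $A$ be its minimal Sullivan model \cite{FHT2}. Thus $k = \Q = A^0$, and
$A$ is free on generators of degrees $\geq 2$, finitely many in each degree.
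Following \cite{FHT1}, $X$ is called Gorenstein over $\Q$ if $\mu_A(A) = 1$.

\begin{thm} \label{thm:spaces}
If $0 < \mu_A(A) < \infty$, then $\Q$ is proxy-small over $A$, and
$\dim \H^n(X; \Q)$ is bounded by a polynomial in $n$.
\end{thm}

\begin{proof}
We follow the proofs of Theorems \ref{thm:bass} and \ref{thm:growth}, with the
bounds reversed. Now $(-)^{\vee}$ is the graded dual over $k$. In place of
$\Df(A)$ we use the DG modules whose cohomology is bounded below and finite
dimensional in each degree. These have minimal semi-free resolutions of finite
type, in which the basis elements of degree $\leq j$ span a finite semi-free DG
submodule. The small subrings are the subalgebras $B$ generated in bounded
degrees. They have the form (\ref{eqn:B}), with $Q = k$ and generators of
positive degrees. The proof of Theorem \ref{thm:nilp}(1) applies to them without
change.

The DG module $A^{\vee}$ is the union of its DG submodules
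$(A^{\vee})^{\geq -j}$. The first is $k$, and the further quotients are finite
sums of objects $k[j]$ with $j \geq 2$. So the obstructions to extending a
morphism $k[-d] \to M$ to $A^{\vee}[-d]$ lie in sums of the groups
$\Ext_A^{d+1-j}(k, M)$, $j \geq 2$. They vanish if $\Ext^{<d}_A(k, M) = 0$.

Step 1 of the proof of Theorem \ref{thm:bass} therefore works for $C := A$, with
$d$ minimal instead of maximal. In Step 2 we use the finite dimensional DG
submodules $(C^{\vee})^{\geq -j}$ as truncations. In Step 3 the cohomology of
$\RHom_A(K', C)$ is bounded below, so that of $K'' := K' \ot P$ is bounded
above. Thus $K''$ is a nonzero perfect DG module with finite dimensional
cohomology. It lies in $\thick(k)$, and $k$ is proxy-small as before.

The DG module $K''$ is induced from a small subring $B$. The cohomology of
$k \ot_B k$ is that of the loop space of a finite rational Postnikov tower, so
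it has polynomial growth. As in the proof of Theorem \ref{thm:growth}, the same
follows for $A \ot_B k$. Filtering $A$ by the ideals $B^{\geq j} \cdot A$ gives
\[ \dim \H^n(A) \leq \sum_{j = 0}^n \dim B^j \cdot \dim \H^{n-j}(A \ot_B k) , \]
and the right side has a polynomial bound.
\end{proof}

\end{document}
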